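\documentclass[pra,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kk}{\vec{k}}
\newcommand{\qq}{\vec{q}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{Arbitrary 2D spin-orbit coupling at maximal strength in a driven optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Microwave driving and lattice shaking are known to generate weak Rashba and Dresselhaus spin-orbit coupling (SOC) in a spin-dependent square lattice. We prove that the same two global controls realize every generic time-reversal invariant two-band Hamiltonian, of any range, and we determine the maximal strength for each of them. The answer is a criterion on the band velocities. Any strength below the maximum is reached with exact time-reversal symmetry and with an error that decays like an arbitrary power of the driving period, uniformly in the Brillouin zone. In particular, every such Hamiltonian with group velocity below $0.958\,Ja/\hbar$ can be realized, where $J$ is the bare tunneling and $a$ the lattice constant. This constant is optimal, and it does not depend on the depth of the spin-dependent potential. The results are asymptotic in the period and concern non-interacting atoms.
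\end{abstract}

\maketitle

\emph{Introduction.--}
Spin-orbit coupling (SOC) ties the spin of a particle to its momentum, and its consequences depend on the precise form of this tie. Electrons in semiconductors experience linear Rashba and Dresselhaus couplings, whereas heavy holes experience cubic ones \cite{Winkler}. The time-reversal (TR) invariant topological insulator of Kane and Mele relies on SOC between second neighbors \cite{Kane}. A degenerate ring of band minima has been predicted to change the effective statistics of bosons \cite{Sedrakyan}. A quantum simulator should therefore supply SOC of a prescribed form, and at the largest possible energy scale.

With ultracold atoms, Raman lasers have produced SOC in one and two dimensions \cite{Lin,Huang,Wu,Sun}, and Raman lattices with Rashba and Weyl couplings have been designed \cite{WangLiu}. Periodic driving avoids Raman transitions. Proposals of this kind use pulsed magnetic gradients \cite{Anderson,Xu,Goldman,Burba}, spin-dependent forces \cite{Struck} or shaken spin-dependent lattices \cite{Hauke}. They address particular couplings, mostly linear in momentum or restricted to nearest neighbors.

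Our starting point is the scheme of Grusdt, Li, Bloch and Demler \cite{Grusdt}. They obtained TR invariant Rashba and Dresselhaus terms by shaking a spin-dependent square lattice in a uniform microwave (MW) field. Their couplings arise in second-order perturbation theory and are small compared to the tunneling $J$. Which other couplings this setup can produce, and how strong they can be, was not determined.

General control methods give partial answers. Long-range hopping can be compiled from local operations \cite{WangLi,Roth}, and universality is known for various global or periodic drives \cite{Hu,Onorati} and for inhomogeneous spin ensembles \cite{LiKhaneja,Pryor}. Optimal simulation times are known for a pair of qubits \cite{Khaneja,Bennett}. Quantum signal processing treats one continuous parameter with optimal scaling \cite{LowChuang}. Its multivariate versions either restrict the target \cite{Rossi} or use ancillary registers \cite{Laneve,Low}, which the lattice does not provide. To our knowledge, the optimal strength of a general 2D band structure under global driving has not been found.

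Here we find it for the setup of Ref.~\cite{Grusdt}. We give a condition on the band velocities which every drive must obey, and we construct drives which show that it is the only obstruction.

\emph{General procedure.--}
We set $\hbar=a=1$. Let $\vec\sigma$ and $\vec\tau$ be Pauli matrices for the spin and for the sublattices $A,B$. In the frame that moves with the lattice and rotates with the MW carrier, the model of Ref.~\cite{Grusdt} is
\begin{equation}
\mathcal H(\kk,t)=b\big(\kk+\qq(t)\big)\tau^x-\delta\,\sigma^z\tau^z+\vec\Omega(t)\cdot\vec\sigma ,
\label{eq:model}
\end{equation}
with $b(\kk)=-2J(\cos k_x+\cos k_y)$. The offset $\delta\neq0$ is static. A drive of period $T$ consists of the MW field $\vec\Omega=(\Omega_x,\Omega_y,0)$ and the momentum shift $\qq$ produced by the shaking force, with $\qq(0)=\qq(T)=0$. We denote the propagator by $U_t(\kk)$ and the bare velocity by
\begin{equation}
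\vec v(\kk)=\nabla b(\kk)=2J(\sin k_x,\sin k_y).
\end{equation}

The pseudospin states are $\ket{\!\Uparrow}=\ket{\!\uparrow,A}$ and $\ket{\!\Downarrow}=\ket{\!\downarrow,B}$, which coincide with those of Ref.~\cite{Grusdt} for $\delta\gg J$. Let $P$ project onto them and let $\vec s$ be their Pauli matrices. The target is
\begin{equation}
h(\kk)=\epsilon(\kk)+\vec f(\kk)\cdot\vec s,
\label{eq:target}
\end{equation}
with bands $E_\pm=\epsilon\pm|\vec f|$ and band projectors $P_\pm$. Because the two states occupy different sublattices, every Bloch Hamiltonian for them obeys $h(\kk+\vec Q)=s^zh(\kk)s^z$ with $\vec Q=(\pi,\pi)$. As in Ref.~\cite{Grusdt}, TR is $\theta=Ki\sigma^y\tau^x$, where $K$ is complex conjugation. It requires $\epsilon$ to be even and $\vec f$ to be odd.

The zeros of $\vec f$, which include the Kramers points, will be called nodes. We call $h$ \emph{regular} if it is real analytic and TR invariant, and if either
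\begin{itemize}
\item all nodes are conical, i.e., $\partial_x\vec f\times\partial_y\vec f\ne0$ there, or
\item $f_z\equiv0$ and the nodes are isolated.
\end{itemize}
The first case is generic. The second includes pure cubic Rashba coupling. Analyticity allows hopping of any finite range, and also exponentially decaying hopping.

We define the velocity matrix by
\begin{equation}
\vec V(\kk)=\begin{cases}\sum_\pm P_\pm\nabla E_\pm, & \vec f(\kk)\neq0,\\[2pt] \nabla h, & \vec f(\kk)=0.\end{cases}
\end{equation}
We say that $h$ satisfies the \emph{velocity criterion} if there is one probability measure $\mu$ on the torus of shifts $\qq$ such that, for every $\kk$,
\begin{equation}
\vec V(\kk)=\int d\mu(\qq)\,\vec v(\kk+\qq)\,Y_{\kk}(\qq)
\label{eq:crit}
\end{equation}
with Hermitian $2\times2$ matrices of norm $\|Y_{\kk}(\qq)\|\le1$. No continuity of $Y$ in $\kk$ is required. Away from the nodes $Y$ can be taken diagonal in the band basis. The attainable velocities then form a compact convex set, and its support function turns Eq.~\eqref{eq:crit} into
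\begin{equation}
|\vec u\cdot\nabla E_\pm(\kk)|\le\int d\mu(\qq)\,|\vec u\cdot\vec v(\kk+\qq)|
\label{eq:scalar}
\end{equation}
for all $\vec u\in\mathbb R^2$.

We measure the error of a drive, including leakage out of the pseudospin subspace, by
\begin{equation}
\Delta_T(h)=\sup_{\kk}\big\|U_T(\kk)P-e^{-iTh(\kk)}P\big\| .
\end{equation}
We call $h$ \emph{realizable} if $\Delta_T(h)\to0$ along a sequence of drives with $T\to\infty$. High-frequency schemes whose Floquet Hamiltonians converge to $h$ are included, since a short cycle can be repeated.

\medskip
\textbf{Theorem.} \emph{Let $\delta\neq0$.}

\emph{(i) Every smooth realizable $h$ satisfies the velocity criterion.}

\emph{(ii) Let $h$ be regular and satisfy the criterion, and fix $0<\lambda<1$ and $\nu>0$. For every sufficiently large $T$ there is a smooth drive of period $T$ with}
\begin{equation}
\Delta_T(\lambda h)=O(T^{-\nu}),\quad \theta U_T(\kk)\theta^{-1}=U_T^\dagger(-\kk).
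\label{eq:main}
\end{equation}
\medskip

Thus the supremum of the realizable multiples of a regular $h$ equals the supremum of the multiples that satisfy Eq.~\eqref{eq:crit}. It does not depend on $\delta$.

Part (i), proved in Appendix~\ref{app:nec}, is a light-cone estimate. A wave packet moves with velocity $\vec v(\kk+\qq)\langle\tau^x\rangle$, and $\mu$ records the time spent at each shift.

Part (ii) is our main result and takes three steps. First, short pulse sequences produce gates that resolve small cells of the Brillouin zone (Appendix~\ref{app:gates}). Second, these gates are placed between much longer stretches of bare tunneling, so that all cells acquire their target velocities simultaneously. The remaining error varies slowly with $\kk$ and is removed in a vanishing fraction of the period (Appendix~\ref{app:cells}). Third, we repair the gaps between the cells. We concatenate sequences with different cell patterns so that, at each $\kk$, the sequence that fails cancels against its own inverse (Appendix~\ref{app:glue}).

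\emph{A universal velocity threshold.--}
Let $\rho(\kk)=(\sin^2k_x+\sin^2k_y)^{1/2}$ and
\begin{equation}
v_*=J\int\frac{d^2k}{(2\pi)^2}\,\rho(\kk)\approx0.958\,J .
\end{equation}

\textbf{Corollary.} \emph{Every regular $h$ with $v_{\max}\equiv\sup|\nabla E_\pm|<v_*$ is realizable. This is false for any constant larger than $v_*$.}

For the first claim take $\mu$ uniform and put $\vec e=\vec v/|\vec v|$. The symmetries of the square give $\int d\mu\,v_ie_j=v_*\delta_{ij}$. Hence
\begin{equation}
Y_{\kk}(\qq)=\vec e(\kk+\qq)\cdot\vec V(\kk)/v_*
\end{equation}
solves Eq.~\eqref{eq:crit}. Its norm is at most $v_{\max}/v_*$. This also holds at a node, where the eigenvalues of $\vec e\cdot\nabla h$ are one-sided derivatives of $E_\pm$. Now apply (ii) to $h/\lambda$ with $v_{\max}/v_*<\lambda<1$.

For the second claim take $n$ odd and
\begin{equation}
h_n=\frac\alpha n\,(s^x\sin nk_y-s^y\sin nk_x),
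\end{equation}
which has $v_{\max}=\alpha$. At each node $\kk_0\in(\pi/n)\mathbb Z^2$ we have $V_x=\pm\alpha s^y$ and $V_y=\pm\alpha s^x$. Write $Y=y_0+\vec y\cdot\vec s$, so that $|\vec y|\le1$. Equation~\eqref{eq:crit} implies
\begin{equation}
2\alpha=\int d\mu\,(\pm v_xy_y\pm v_yy_x)\le\int d\mu\,|\vec v(\kk_0+\qq)| .
\end{equation}
The average over the nodes is a Riemann sum and gives $\alpha\le v_*+O(J/n)$. For $\alpha>v_*$ and large $n$, $h_n$ is therefore not realizable.

\emph{Rashba-type couplings.--}
Consider first the cubic Rashba coupling,
\begin{equation}
f_x+if_y=i\alpha_3(\sin k_x+i\sin k_y)^3,\quad f_z=\epsilon=0,
\end{equation}
with $E_\pm=\pm\alpha_3\rho^3$. Let $\mu$ give equal weight to $(0,0)$ and $(0,\pi)$, and put $m=\max_j|u_j\sin k_j|$. The right side of Eq.~\eqref{eq:scalar} equals $2Jm$. The left side is at most $3\alpha_3\rho\,(|\cos k_x|+|\cos k_y|)\,m$, and
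\begin{equation}
\rho\,(|\cos k_x|+|\cos k_y|)\le\sqrt{2\rho^2(2-\rho^2)}\le\sqrt2 .
\end{equation}
At the nodes $\vec V=0$. Pure cubic SOC is thus realizable for all $0<\alpha_3<\sqrt2J/3\approx0.47J$.

No high-frequency drive achieves this. By the Dyson expansion in the tunneling, the amplitude to move an atom by $R$ bonds in one period is at most $(4JT)^R/R!$. The cubic coupling has $R=3$, so for $JT\ll1$ it is suppressed by $(JT)^2$.

As a second example, take $\epsilon=J'\rho^2$ and $\vec f=\alpha(\sin k_y,-\sin k_x,0)$ with $0<\alpha<2J'$. The lower band is $J'(\rho-\alpha/2J')^2$ up to a constant, and it has exactly degenerate rings of minima. Since $v_{\max}\le\alpha+\sqrt2J'$, it is realizable whenever this sum is below $v_*$.

Finally, the linear SOC of Ref.~\cite{Grusdt} is $h=\alpha_1s^y\sin k_x+\alpha_2s^x\sin k_y$ with $\alpha_{1,2}=\alpha_{\rm D}\mp\alpha_{\rm R}$. At $\kk=0$, Eq.~\eqref{eq:crit} gives
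\begin{equation*}
\alpha_1^2+\alpha_2^2=\int d\mu\,(\alpha_1v_xy_y+\alpha_2v_yy_x)\le2J\sqrt{\alpha_1^2+\alpha_2^2}.
\end{equation*}
Conversely, equal weights at $\qq_\pm=(\pi/2,\pm\pi/2)$ with $Y(\qq_\pm)=(\alpha_1s^y\pm\alpha_2s^x)/2J$ solve Eq.~\eqref{eq:crit}. In this case the criterion reduces to $\alpha_{\rm R}^2+\alpha_{\rm D}^2\le2J^2$.

\emph{Summary and Outlook.--}
We have shown that MW driving and shaking realize every regular TR invariant SOC, and that the band velocities alone fix the maximal strength. The approximation is uniform in momentum, including the Kramers points, and TR symmetry is exact at finite period.

The theorem concerns stroboscopic single-particle dynamics in the tight-binding and rotating-wave model~\eqref{eq:model}. Our sequences are very long and are not meant as an experimental recipe. Their amplitudes grow with $T$, although bounded forces and MW fields suffice if $J$ and $\delta$ can be switched off (Appendix~\ref{app:gates}). The criterion provides the benchmark for short, numerically optimized pulses. The best convergence rate in $T$ remains open, as do extensions to interacting atoms and to the magnetic lattices also studied in Ref.~\cite{Grusdt}.

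\appendix

\section{Necessity of the velocity criterion}
\label{app:nec}

Differentiating the Schr\"odinger equation gives
\begin{equation}
iU_T^\dagger\nabla U_T=\int_0^Tdt\,\vec v\big(\kk+\qq(t)\big)\,U_t^\dagger\tau^xU_t .
\label{eq:duhamel}
\end{equation}
Hence the first and second $\kk$-derivatives of $U_T$ are $O(T)$ and $O(T^2)$, uniformly in the drive. The same holds for $e^{-iTh}$.

Let $F=U_TP-e^{-iTh}P$. Taylor's formula gives $\|\partial_jF\|\le2\Delta_T/\eta+O(\eta T^2)$ for every $\eta>0$. With $\eta=\sqrt{\Delta_T}/T$ we find $\nabla F=o(T)$. Furthermore, at fixed $\kk$,
\begin{equation}
\frac iTe^{iTh}\nabla e^{-iTh}=\frac1T\int_0^Tdt\,e^{ith}(\nabla h)e^{-ith}\to\vec V ,
\end{equation}
because the terms connecting different energies average out. Therefore
\begin{equation}
\vec V(\kk)=\lim\frac1T\int_0^Tdt\,\vec v\big(\kk+\qq(t)\big)\,PU_t^\dagger\tau^xU_tP .
\label{eq:limit}
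\end{equation}

Let $\mu_T$ be the distribution of $\qq(t)$ over one period. By compactness a subsequence converges weakly to a probability measure $\mu$, which is independent of $\kk$. Now fix $\kk$. Let $m_T$ be the image of the matrix measure $PU_t^\dagger\tau^xU_tP\,dt/T$ under $t\mapsto\qq(t)$. It obeys $-\mu_T\le m_T\le\mu_T$. A further subsequence converges to a measure $m$ with $-\mu\le m\le\mu$. Its density $Y_{\kk}=dm/d\mu$ has norm at most one, and Eq.~\eqref{eq:limit} becomes Eq.~\eqref{eq:crit}. This proves part (i).

\section{Momentum-dependent gates}
\label{app:gates}

\emph{Algebra.--}
The four matrices $\Gamma_0=\tau^x$ and $\Gamma_{1,2,3}=\sigma^{x,y,z}\tau^y$ anticommute and square to one. Their products $i\Gamma_\alpha\Gamma_\beta$ with $\alpha\ne\beta$ span the on-site operators $\vec\sigma$ and $\vec\sigma\tau^z$. These ten matrices span a real space $\g$, which generates the group $G\cong{\rm Spin}(5)\cong{\rm Sp}(2)$.

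Every element of $\g$ is conjugate under $G$ to an element of the Cartan subalgebra, ${\rm diag}(y_1,-y_1,y_2,-y_2)$ in the basis $\uparrow\!A,\downarrow\!A,\uparrow\!B,\downarrow\!B$. On-site spin flips change the signs of $y_1$ and $y_2$ separately. Hence all $Z\in\g$ with $Z^2=1$ are conjugate to each other.

A smooth function with values in $\g$ or $G$ is called \emph{admissible} if $A(\kk+\vec Q)=\tau^zA(\kk)\tau^z$. We lift the target to
\begin{equation}
H=\epsilon\,\sigma^z\tau^z+\vec f\cdot\vec\Sigma,\quad\vec\Sigma=(-\sigma^y\tau^y,\sigma^x\tau^y,\sigma^z).
\label{eq:lift}
\end{equation}
The matrices $\vec\Sigma$ obey the Pauli algebra, commute with $\sigma^z\tau^z$, and restrict to $\vec s$ on the range of $P$. Thus $H$ is admissible, $HP=hP$, and $\theta H(\kk)\theta^{-1}=H(-\kk)$. The lift preserves norms and commutators. From now on $Y$, $\vec V$ and $P_\pm$ denote the lifted matrices.

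\emph{Elementary operations.--}
A \emph{protocol} is a product of the following operations. Its \emph{cost} is the sum of their costs, where $t_0=\pi/|\delta|$.
\begin{itemize}
\item A tunneling step $e^{-itb(\kk+\qq)\tau^x}$ with $t\ge0$ costs $t+t_0$.
\item An on-site gate $(u_A,u_B)\in{\rm SU}(2)\times{\rm SU}(2)$ costs $t_0$.
\end{itemize}
Each of them is approximated to any accuracy, uniformly in $\kk$, by a smooth drive that vanishes near its end points and lasts no longer than the cost.

For a tunneling step, hold $\qq$ fixed and apply a constant $\Omega_x\in2\pi\mathbb Z/t$. In the frame of this field the $\delta$ term oscillates with zero mean. Integration by parts shows that its effect is $O(1/\Omega_x)$.

For an on-site gate, switch $\qq$ rapidly between $0$ and $\vec Q$. Since $b(\kk+\vec Q)=-b(\kk)$, the tunneling averages out and $e^{i\delta t\sigma^z\tau^z}$ remains. Diagonalizing $u_Au_B^{-1}$ shows that every on-site gate has the form $Re^{i\delta t\sigma^z\tau^z}R'$ with $0\le t\le t_0/2$. Here $R$ and $R'$ are global spin rotations, produced by short MW pulses. Smoothing the jumps of the controls changes the propagator arbitrarily little.

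If $J$ and $\delta$ can be switched off, no averaging is needed. Both operations are then exact with bounded force and MW field, for a different constant $t_0$.

The inverse of a protocol is a protocol of the same cost, because $\qq\to\qq+\vec Q$ inverts a tunneling step. A step followed by its inverse lets the system idle.

\emph{Conventions.--}
Let $L\to\infty$ be a large time, in units of $1/J$. An error is \emph{negligible} if it can be made $O(L^{-\nu'})$ for any prescribed $\nu'$. We write $L^{o(1)}$ for a factor that can be made $O(L^\eta)$ for any prescribed $\eta>0$. The exponent $\eta$ is chosen after all other fixed parameters, and implied constants may depend on all of them. A unitary function ``has cost $C$'' if a protocol of cost $C$ reproduces it with uniformly negligible error. We will multiply at most polynomially many such unitaries, so the total error stays negligible. The symbol $\partial^n$ stands for any $\kk$-derivative of order $n$.

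We use Suzuki's product formulas in the following form \cite{Suzuki,Childs}. Let $A_1,\dots,A_n$ be Hermitian with $\sum_j\|A_j\|\le t$, and let $0<\varepsilon<1$. For each $\eta>0$, the unitary $\exp(-i\sum_jA_j)$ lies within $\varepsilon$ of a product of at most
\begin{equation}
C_\eta\,n\,(1+t)^{1+\eta}\varepsilon^{-\eta}
\label{eq:suzuki}
\end{equation}
factors $e^{-ixA_j}$ with $|x|\le1$. The sequence of labels $j$ and coefficients $x$ depends only on $n,t,\varepsilon,\eta$.

\emph{Fourier synthesis.--}
The next lemma is a quantitative version of a method from ensemble control \cite{LiKhaneja,Pryor}. Put $\vec X(\kk)=(\cos k_x,\sin k_x,\cos k_y,\sin k_y)$.

\textbf{Lemma 1.} \emph{(a) Let $\phi=\vec\xi\cdot\vec X$ with $\vec\xi\in\mathbb R^4$, and let $|t|\le L$. Then $\exp[-it\cos\phi\,(i\Gamma_0\Gamma_1)]$ and $\exp[-it\sin\phi\,\Gamma_1]$ have cost $(1+|\vec\xi|)(1+|t|)L^{o(1)}$.}

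\emph{(b) Let $\kappa$ grow like a fixed positive power of $L$. If $A(\kk)\in\g$ is admissible and $\partial^nA=O(\kappa^n)$ for every $n\ge0$, then $e^{-iA}$ has cost $O(\kappa^{15})$.}

Proof. Each component of $\pm\vec X$ is a positive combination of two functions $b(\kk+\qq)$. For example, $-4J\cos k_x=b(\kk)+b(\kk+(0,\pi))$. Tunneling steps commute, and on-site gates rotate $\Gamma_0$ into any $\Gamma_\alpha$. So $e^{\mp i\phi\Gamma_\alpha/2}$ is a protocol of cost $O(1+|\vec\xi|)$. For $\alpha\neq\beta$ define
\begin{align}
K_{\alpha\beta}(\phi)&=e^{-i\phi\Gamma_\alpha/2}\,i\Gamma_\alpha\Gamma_\beta\,e^{i\phi\Gamma_\alpha/2}\nonumber\\
&=\cos\phi\;i\Gamma_\alpha\Gamma_\beta+\sin\phi\;\Gamma_\beta .
\end{align}
Every exponential $e^{-ixK_{\alpha\beta}(\phi)}$ is a conjugated on-site gate and costs $O(1+|\vec\xi|)$. Applying Eq.~\eqref{eq:suzuki} to $\frac t2[K_{01}(\phi)\pm K_{01}(-\phi)]$ proves (a).

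For (b), regard $k_x,k_y$ as polar angles in $\mathbb R^2\times\mathbb R^2$. Multiply $A$ by fixed radial cutoffs that equal one at radius one and are supported in $(1/2,2)$. Periodic continuation gives a smooth $2\pi$-periodic function of $\vec X\in\mathbb R^4$. By admissibility its $i\Gamma_\alpha\Gamma_\beta$ components are even in $\vec X$ and its $\Gamma_\beta$ components are odd. Its Fourier series is therefore a real combination of the $K_{\alpha\beta}(\vec m\cdot\vec X)$ with $\vec m\in\mathbb Z^4$.

The coefficients are $O(\min\{1,(\kappa/|\vec m|)^n\})$ for every $n$. The terms with $|\vec m|>\kappa^2$ sum to $O(\kappa^{8-n})$, which is negligible. There remain $O(\kappa^8)$ terms of total norm $O(\kappa^4)$, and each of their exponentials costs $O(\kappa^2)$. Equation~\eqref{eq:suzuki} gives the cost $\kappa^{14}L^{o(1)}=O(\kappa^{15})$. $\square$

\emph{Taylor matching.--}
Locally, a bounded number of Fourier modes is enough.

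\textbf{Lemma 2.} \emph{Fix $N$ and let $\kappa\ge1$. Let $A$ be smooth near $\kk_c$, with values in a real subspace of $\g$, and let $\partial^nA(\kk_c)=O(t\kappa^n)$ for $0\le n\le N$. Then there are coefficients of size $O(t)$ in that subspace such that}
\begin{equation}
\tilde A=\sum_{\vec m}\big[A_{\vec m}\cos(\kappa\vec m\cdot\vec X)+A'_{\vec m}\sin(\kappa\vec m\cdot\vec X)\big],
\end{equation}
\emph{with $\vec m\in\{0,\dots,N\}^4$, agrees with $A$ to order $N$ at $\kk_c$. The bounds are uniform in $\kk_c$.}

Proof. Extend $A$ to a neighborhood in $\mathbb R^4$ through the polar angles, and use the variable $\vec x=\kappa[\vec X-\vec X(\kk_c)]$. Its $\vec x$-derivatives at zero are $O(t)$ up to order $N$. The derivatives of the functions $e^{i\vec m\cdot\vec x}$ at zero, of order at most $N$ in each variable, form a tensor product of four fixed invertible Vandermonde matrices. A combination with coefficients $O(t)$ therefore matches the required derivatives. Take the real part of each component. $\square$

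\section{Optimal simulation on momentum cells}
\label{app:cells}

From here on $h$ is regular and satisfies Eq.~\eqref{eq:crit}. Let $d(\kk)$ be the distance to the finite set of nodes. Since $\vec f$ is real analytic on a compact torus, the \L ojasiewicz inequality \cite{Bierstone} gives $|\vec f|\ge c_0\,d^{\,p}$ for some $c_0>0$ and $p\ge1$.

Fix an integer $M\ge2$, labels $l,l'\in\{1,\dots,M\}$ and $0<\gamma\le10^{-3}$. Put $\Lambda=\lceil L^\gamma\rceil$ and $\ell=\pi/\Lambda^2$. Define strips and annuli by
\begin{align}
\mathcal S^x_l&=\big\{\kk:{\rm dist}(k_x/\ell-l/M,\mathbb Z)\le1/(4M)\big\},\\
\mathcal A_\gamma&=\big\{\kk:\Lambda^{-36}<d(\kk)<\Lambda^{-1/(2p)}\big\},
\end{align}
and define $\mathcal S^y_{l'}$ in the same way with $k_y$. These sets are invariant under translation by $\vec Q$.

\textbf{Proposition.} \emph{There is a protocol of cost $L+o(L)$ that equals $e^{-iLH(\kk)}$, with uniformly negligible error, outside $\mathcal S^x_l\cup\mathcal S^y_{l'}\cup\mathcal A_\gamma$.}

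The rest of this appendix is the proof.

\emph{Cells.--}
The \emph{nodal cells} are the discs $d\le\Lambda^{-36}$. Removing the strips from the torus leaves squares of side less than $\ell$. Those containing a point with $d\ge\Lambda^{-1/(2p)}$ are the \emph{gapped cells}. Within distance $\ell$ of a gapped cell we have $|\vec f|^{-1}=O(\Lambda^{1/2})$. The cells cover the set in the proposition. We denote the center of cell $c$ by $\kk_c$. Protocols and target are both admissible, so it suffices to treat one cell from each pair $c,\,c+\vec Q$.

Different cells are at least $\ell/(2M)$ apart. Given arbitrary elements of $G$, one for each cell, choose bounded logarithms and multiply them by bump functions with disjoint supports on the scale $\ell$. Extend the result admissibly. Lemma 1(b) with $\kappa=\Lambda^2$ then gives a \emph{cell gate} of cost $O(\Lambda^{30})$, which takes the prescribed value on every cell.

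\emph{Parallel operations.--}
Let $Y_c\in\g$ be arbitrary with $\|Y_c\|\le1$. Let $g(\kk)$ be one of the functions $b(\kk+\qq)$, $\cos(\vec\xi\cdot\vec X)$ or $\sin(\vec\xi\cdot\vec X)$. For $0\le t\le L$ we can apply $e^{-itg(\kk)Y_c}$ on all cells at once, at cost
\begin{equation}
O(\Lambda^{31})+\begin{cases}t,&g=b,\\(1+|\vec\xi|)(1+t)L^{o(1)},&g=\cos,\ \sin.\end{cases}
\label{eq:parallel}
\end{equation}

To see this, diagonalize $Y_c$ and expand its parameters $y_{1,2}\in[-1,1]$ as $\sum_{j\ge1}\pm2^{-j}$. This gives $Y_c=\sum_j2^{-j}Z_{c,j}$ with commuting $Z_{c,j}\in\g$ and $Z_{c,j}^2=1$. Truncation after $O(\log L)$ terms causes a negligible error. The factor $\exp(-it2^{-j}gZ_{c,j})$ is a tunneling step, or an operation from Lemma 1(a), conjugated by a cell gate. The times $t2^{-j}$ sum to at most $t$, which proves Eq.~\eqref{eq:parallel}.

\emph{Main stage.--}
Move the mass of $\mu$ to the nearest points $\qq_j$ of a grid of spacing $2\pi/\Lambda$. This gives at most $\Lambda^2$ positive weights $\mu_j$. Let $Y_{c,j}$ be the average of $Y_{\kk_c}$ over the mass moved to $\qq_j$. Then $\|Y_{c,j}\|\le1$ and
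\begin{equation}
\sum_j\mu_j\,\vec v(\kk_c+\qq_j)Y_{c,j}=\vec V(\kk_c)+O(1/\Lambda).
\label{eq:discrete}
\end{equation}
On gapped cells we take $Y_{c,j}$ in the commutative span of $P_\pm(\kk_c)$.

Put $t_2=L/\lceil L/\Lambda^{35}\rceil$ and $t_1=t_2/\Lambda$, so that $\Lambda^{35}/2\le t_2\le\Lambda^{35}$. A \emph{round} acts on cell $c$ as
\begin{equation}
W_c(\kk)=\prod_j\exp\big[-it_1\mu_j\,b_{c,j}(\kk)\,Y_{c,j}\big],
\end{equation}
where $b_{c,j}(\kk)=b(\kk+\qq_j)-b(\kk_c+\qq_j)$. The subtracted constants are supplied by cell gates. By Eq.~\eqref{eq:parallel} a round costs $t_1+O(\Lambda^{33})=t_1[1+O(1/\Lambda)]$.

A \emph{block} consists of $\Lambda$ rounds. The main stage consists of $L/t_2$ blocks and costs $L+o(L)$. We now add corrections of total cost $o(L)$. Choose $N$ so large that $L\Lambda^{-N-1}$ is negligible.

\emph{Nodal cells.--}
Here $\vec V(\kk_c)=\nabla H(\kk_c)$. Continue $\kk$ to the complex polydisc of radius $1/t_2$ around $\kk_c$. There the exponents in $W_c$ have total norm $O(1/\Lambda)$. Expanding and using Eq.~\eqref{eq:discrete}, we obtain
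\begin{equation}
W_c=1-it_1(\kk-\kk_c)\cdot\nabla H(\kk_c)+O(\Lambda^{-2}).
\end{equation}
The matrix $e^{-it_1[H(\kk)-H(\kk_c)]}$ has the same expansion. The $\Lambda$-th powers of these two matrices are bounded, have bounded inverses, and differ by $O(1/\Lambda)$. Hence
\begin{equation}
e^{-it_2[H(\kk)-H(\kk_c)]}\,W_c^{-\Lambda}=e^{-iA_c(\kk)}
\end{equation}
defines an analytic function $A_c=O(1/\Lambda)$, which lies in $\g$ for real $\kk$. Cauchy's estimates give $\partial^nA_c=O(t_2^n/\Lambda)$ on the cell.

Set $\kappa=t_2\Lambda^{-1/N}$. Then $t_2^n/\Lambda\le\kappa^n$ for $n\le N$, so Lemma 2 applies with $t=1$. On the cell, Taylor's theorem gives
\begin{equation}
\|A_c-\tilde A_c\|=O\big((t_2\Lambda^{-36})^{N+1}\big)=O(\Lambda^{-N-1}).
\end{equation}

After every block we apply $e^{-i\tilde A_c}$ on the nodal cells and the identity on the gapped cells. Since $\tilde A_c$ has a bounded number of bounded terms, Eq.~\eqref{eq:suzuki} reduces this to $L^{o(1)}$ parallel operations. Their cost is $(\kappa+\Lambda^{31})L^{o(1)}=o(t_2)$. The accumulated error is $O(L\Lambda^{-N-1})$. The corrected main stage thus equals $e^{-iL[H(\kk)-H(\kk_c)]}$ on each nodal cell, up to a negligible error.

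\emph{Gapped cells.--}
Let $H_c(\kk)=\sum_\pm E_\pm(\kk)P_\pm(\kk_c)$ be the target with its eigenbasis frozen at the center. All factors of the main stage commute on the cell. Their product is $\exp\{-iL[H_c-H(\kk_c)-r_c]\}$, where
\begin{equation}
r_c(\kk)=H_c(\kk)-H(\kk_c)-\sum_j\mu_jb_{c,j}(\kk)Y_{c,j}.
\end{equation}
We have $r_c(\kk_c)=0$, and $\nabla r_c(\kk_c)=O(1/\Lambda)$ by Eq.~\eqref{eq:discrete}. For $n\ge2$ the bound $\partial^n|\vec f|=O(|\vec f|^{1-n})$ gives, throughout the cell,
\begin{equation}
\partial^nr_c=O(\Lambda^{(n-1)/2})=O(\Lambda^{n-3/2}).
\end{equation}

Lemma 2 therefore applies to $Lr_c$ with $\kappa=\Lambda$ and $t=L\Lambda^{-3/2}$. The Taylor remainder is $O(t(\Lambda\ell)^{N+1})=O(L\Lambda^{-N-1})$. The coefficients commute. So $e^{-iLr_c}$ is a product of a bounded number of parallel operations, which we take to be trivial on the nodal cells. We apply them once, after the main stage. By Eq.~\eqref{eq:parallel} they cost
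\begin{equation}
L^{1+o(1)}\Lambda^{-1/2}+O(\Lambda^{31})=o(L).
\end{equation}

Next we apply the cell gate $e^{-iLH(\kk_c)}$. On a nodal cell $H(\kk_c)\propto\sigma^z\tau^z$ commutes with $H(\kk)$, so the result there is $e^{-iLH}$. On a gapped cell the result is $e^{-iLH_c}$.

It remains to restore the eigenbasis. Near a gapped cell the direction of $\vec f$ changes by only $O(\ell\Lambda^{1/2})$. The shortest rotation from the direction of $\vec f(\kk_c)$ to that of $\vec f(\kk)$ gives $H=e^{-iS_c}H_ce^{iS_c}$, with $S_c$ in the span of $\vec\Sigma$ and $\partial^nS_c=O(\Lambda^{n/2})$. Using the bump functions above, we join the $S_c$ into an admissible function $S$ that vanishes on the nodal cells. By Lemma 1(b), conjugating the whole protocol with $e^{-iS}$ costs $O(\Lambda^{30})$. This proves the proposition. $\square$

\section{Extension to the whole Brillouin zone}
\label{app:glue}

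\emph{Reversal gate.--}
We first construct an admissible function $w(\kk)\in G$ with
\begin{equation}
wHw^{-1}=-H,\qquad w^2=-1 .
\label{eq:w}
\end{equation}
This requires a smooth unit vector $\vec n(\kk)\perp\vec f(\kk)$ for which $\vec n\cdot\vec\Sigma$ is admissible. If $f_z\equiv0$ we take $\vec n=\vec e_z$.

In the conical case we work on the reduced zone $\kk\sim\kk+\vec Q$, where vectors are identified by a rotation through $\pi$ about $\vec e_z$. Near a node, $\vec f=\mathsf A(\kk)(\kk-\kk_c)$ with a smooth $3\times2$ matrix $\mathsf A$ of rank two. There we let $\vec n$ be the unit normal to its columns.

Remove discs of radius $r$ around the nodes and put $\hat{\vec f}=\vec f/|\vec f|$. The only obstruction to extending $\vec n$ over the remaining connected surface is the relative Euler number of the plane bundle $\vec f^\perp$. By the Gauss--Bonnet theorem, $2\pi$ times this integer is, up to orientation signs,
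\begin{equation}
\int d^2k\;\hat{\vec f}\cdot(\partial_x\hat{\vec f}\times\partial_y\hat{\vec f})+\sum_{\rm nodes}\oint(\hat{\vec f}\times\vec n)\cdot d\vec n .
\end{equation}
The first integrand is odd in $\kk$ because $\vec f$ is odd, so its integral vanishes. The second term is $O(r)$ because $\vec n$ is smooth at the nodes. The integer is thus zero, and $\vec n$ exists.

Now set
\begin{equation}
w=e^{ik_x\sigma^z\tau^z}\,\tau^y\,(i\vec n\cdot\vec\Sigma).
\end{equation}
All three factors lie in $G$; note that $\tau^y=e^{i\pi\Gamma_3/2}e^{-i\pi\sigma^z/2}$. The last factor reverses $\vec f\cdot\vec\Sigma$. The matrix $\tau^y$ reverses $\sigma^z\tau^z$ and commutes with $\vec\Sigma$. These relations give Eq.~\eqref{eq:w}. The first factor changes sign under $\kk\to\kk+\vec Q$, which compensates $\tau^z\tau^y\tau^z=-\tau^y$. So $w$ is admissible.

Admissible functions are sections of a bundle with fiber $G$ over a two-dimensional torus. Since $G$ is connected and $\pi_1(G)=\pi_2(G)=0$, all sections are homotopic. Subdividing a smooth homotopy from $1$ to $w$ gives a finite product $w=\prod_me^{-iB_m}$ with admissible $B_m$. We put $w_x=\prod_me^{-ixB_m}$, so that $w_0=1$ and $w_1=w$.

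\emph{Cancelling the faulty protocol.--}
We say that a protocol is accurate at $\kk$ if its error there is negligible, with constants independent of $\kk$.

\textbf{Lemma 3.} \emph{Let $D=e^{-itH}$, and let $D_1,\dots,D_M$ be protocols of cost at most $C$. Let $z(\kk)\in[1,2M]$ be smooth and $\vec Q$-periodic, with $\partial^nz=O(L^{n/20})$. Suppose that, outside a set $\mathcal B$, each $D_l$ is an accurate approximation of $D$ wherever $z\ne2l$. Then a protocol of cost $2MC+O(L^{3/4})$ is an accurate approximation of $D^{2M-2}$ everywhere outside $\mathcal B$.}

Proof. Put $O_{2l-1}=D_l$ and $O_{2l}=wD_l^{-1}w^{-1}$. By Eq.~\eqref{eq:w}, both approximate $D$ wherever $D_l$ does. Let $\chi$ be a smooth step with $\chi(x)=0$ for $x\le0$ and $\chi(x)=1$ for $x\ge1$. Define
\begin{equation}
R_j=w_{\chi(z-j)}\,w_{\chi(z-j+1)},\qquad\Pi=\prod_{j=1}^{2M}R_jO_jR_j^{-1},
\end{equation}
with $j$ increasing from left to right. By Lemma 1(b), the gates $R_j$ and $w$ cost $O(L^{3/4})$.

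Suppose $j\le z\le j+1$ with $j<2M$, and put $x=\chi(z-j)$. Then $R_m=w^2=-1$ for $m<j$, $R_j=w_xw$, $R_{j+1}=w_x$, and $R_m=1$ for $m>j+1$. Hence
\begin{multline}
\Pi=O_1\cdots O_{j-1}\;w_x\big[wO_jw^{-1}O_{j+1}\big]w_x^{-1}\\ \times O_{j+2}\cdots O_{2M}.
\end{multline}
If all $D_l$ are accurate at $\kk$, the bracket is $D^{-1}D=1$ up to a negligible error. Otherwise $z=2l$ for one $l$, and all the other protocols are accurate. We then use $j=2l-1$. The bracket becomes $wD_lD_l^{-1}w^{-1}=1$, whatever the value of $D_l$. In both cases $2M-2$ accurate factors remain. $\square$

\emph{Removing the exceptional sets.--}
We apply Lemma 3 three times to the protocols of the proposition.

First fix $l'$ and $\gamma$, and let $l$ vary. The strips $\mathcal S^x_l$ correspond to disjoint closed arcs in the variable $k_x/\ell$ modulo one. Choose a smooth periodic function $\zeta$ with values in $[1,2M]$ that equals $2l$ on the $l$-th arc. Then $z=\zeta(k_x/\ell)$ has $\partial^nz=O(\Lambda^{2n})$. The lemma applies with $\mathcal B=\mathcal S^y_{l'}\cup\mathcal A_\gamma$.

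Second, combine the resulting protocols for $l'=1,\dots,M$, using $z=\zeta(k_y/\ell)$. Only $\mathcal B=\mathcal A_\gamma$ is left.

Third, put $u=-\ln d/\ln L$. For large $L$ the set $\mathcal A_\gamma$ lies in $\gamma/(2p)\le u\le37\gamma$. These intervals are disjoint for
\begin{equation}
\gamma_l=10^{-3}(100p)^{1-l},\qquad l=1,\dots,M .
\end{equation}
Let $z$ be a fixed smooth function of $u$, with values in $[1,2M]$, that equals $2l$ on the $l$-th interval and is constant beyond the outermost intervals. It varies only where $d$ is small and $d\ge L^{-0.037}$, so $\partial^nz=O(L^{n/20})$. The lemma now applies with $\mathcal B$ empty.

We obtain a protocol of cost $(2M)^3L+o(L)$ that approximates $\exp[-i(2M-2)^3LH]$ at every $\kk$, with negligible error. Choose $M$ such that $(1-1/M)^3>\lambda$, and define $L$ by $(2M-2)^3L=\lambda T/2$. For large $T$ the cost is below $T/2$. After idling for the remaining time, we have a smooth drive on $[0,T/2]$ with propagator
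\begin{equation}
U_{T/2}(\kk)=e^{-i\lambda TH(\kk)/2}+O(T^{-\nu}).
\label{eq:half}
\end{equation}

\emph{Exact TR symmetry.--}
We complete the period by the mirror image
\begin{equation}
\qq(T-t)=-\qq(t),\qquad\vec\Omega(T-t)=-\vec\Omega(t).
\end{equation}
Then $\theta\mathcal H(\kk,t)\theta^{-1}=\mathcal H(-\kk,T-t)$. This is the standard condition for Floquet TR symmetry \cite{Kitagawa}, and it gives $\theta U_T(\kk)\theta^{-1}=U_T^\dagger(-\kk)$ exactly.

The propagator of the second half is $\theta U_{T/2}^\dagger(-\kk)\theta^{-1}$. Since $H$ is TR invariant, it also satisfies Eq.~\eqref{eq:half}. Therefore $U_T=e^{-i\lambda TH}+O(T^{-\nu})$. Restricting to the range of $P$ gives Eq.~\eqref{eq:main} and completes the proof of part (ii).

\end{document}
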